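# Competing urns on arbitrary graphs with arbitrary rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlberg and Fransson proved that the multi-colour competing urn scheme on a cycle has a single survivor when all colours reproduce at the same rate. We prove a limit theorem for every finite connected graph, every number of colours and all rates. Almost surely the rescaled process converges, either to a one-colour Perron vector or to a configuration in which at least three colours are separated by empty urns. This proves the conjecture of Ahlberg and Fransson on cycles with unequal rates, and extends it to all claw-free graphs and, for two colours, to all graphs. We characterise the graphs that have a single survivor for all rates. We also disprove their conjecture that hypercubes and tori have a single survivor.

## 1. Introduction

Let $G=(V,E)$ be a finite connected simple graph with at least two vertices. Each vertex carries an urn, which is empty or holds balls of one of $K$ colours. A ball of colour $c$ *fires* at rate $r_c>0$, sending a new ball of colour $c$ to each neighbouring urn. A ball arriving at an urn of another colour annihilates with one ball there. The initial configuration is finite and nonzero. A colour *survives* if it is present at arbitrarily large times.

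### Previous results

To my knowledge the best known results are the following, all for equal rates.

- Ahlberg, Griffiths, Janson and Morris [1] proved that there is almost surely a single survivor for $K=2$ on any $G$, and for any $K$ on a path. They also showed that $K\ge3$ colours can coexist on $K$ triangles sharing a vertex.
- Ahlberg and Fransson [2] proved that there is almost surely a single survivor for any $K$ on a cycle.

Both proofs encode colours by signs, which makes the mean dynamics linear. Unequal rates destroy this linearity, and on a general graph three colours have no such encoding. Ahlberg and Fransson conjectured a single survivor on hypercubes and tori with equal rates [2, Conjecture 1], and on cycles with unequal rates [2, Conjecture 2].

### New results

Let $I=V\times\{1,\dots,K\}$. Let $\mathcal X$ be the set of $x\in[0,\infty)^I$ with at most one nonzero coordinate at each vertex. The *states* of the process $(X_t)$ are the nonzero integer points of $\mathcal X$, with $x_{v,c}$ the number of balls of colour $c$ at $v$. For $x\in\mathbb R^I$ put
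$$f_{v,c}(x)=\sum_{u\sim v}r_cx_{u,c},\qquad (Bx)_{v,c}=f_{v,c}(x)-\sum_{c'\ne c}f_{v,c'}(x).$$
Thus $f_{v,c}$ is the inflow of colour $c$ to $v$.

**Definition.** A nonzero $w\in\mathcal X$ is a *truce of rate* $\mu>0$ if:

- **(T1)** $(Bw)_i=\mu w_i$ whenever $w_i>0$;
- **(T2)** no edge joins vertices of different colours;
- **(T3)** if $v$ is empty and has an occupied neighbour, then $(Bw)_{v,c}<0$ for all $c$. That is, each colour supplies less than half of the inflow to $v$.

Since $G$ is connected, there are two kinds of truce. One with no empty vertex is a Perron vector of $G$ in a single colour. One with an empty vertex has at least three colours, by (T3); we call it *proper*.

**Theorem 1.** For every $G$, every $K$, all rates and every initial state, almost surely there are a random $\mu>0$ and a random truce $W$ of rate $\mu$ such that $e^{-\mu t}X_t\to W$.

A *tripod* is a seven-vertex graph formed by three disjoint edges and a further vertex joined to at least one end of each.

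**Corollary 2.** For all rates and every initial state, there is almost surely a single survivor if

1. $K=2$ and $G$ is arbitrary, or
2. $K$ is arbitrary and $G$ has no induced tripod.

Case 2 includes all claw-free graphs, hence all cycles, complete graphs and line graphs. In particular, Conjecture 2 of [2] is true.

*Proof.* If $W$ is not proper, one colour eventually fills every urn. A proper truce has an empty vertex with neighbours of three different colours. By (T1), each of these has a neighbour of its own colour. By (T2), the seven vertices induce a tripod. Every tripod contains an induced claw. ∎

The next result is a converse. Write $\lambda(\cdot)$ for the largest adjacency eigenvalue, with $\lambda(\emptyset)=0$.

**Theorem 3.** Let $w$ be a truce of rate $\mu$, and let $Z$ be the set of empty vertices with no occupied neighbour. Suppose that $\lambda(G[Z])\min_c r_c<\mu$. Then, from suitable initial states, all colours of $w$ survive with probability arbitrarily close to one.

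Call a nonempty set $U\subsetneq V$ *balanced* if $G[U]$ has no isolated vertex and there are weights $\phi:U\to(0,\infty)$ such that:

- $\phi$ is a Perron vector on each component of $G[U]$;
- for each $v\notin U$ with a neighbour in $U$, every component carries less than half of the total weight of the neighbours of $v$ in $U$.

**Theorem 4.** The scheme on $G$ has almost surely a single survivor, for every $K$, all rates and every initial state, if and only if $G$ has no balanced set. A tree has this property if and only if it is a caterpillar.

**Theorem 5.** Let all rates be equal. From suitable initial states, each of the following has positive probability.

1. All $K$ colours survive on the torus $(\mathbb Z/n\mathbb Z)^d$, if $K\ge3$, $d\ge2$, and $n$ is divisible by both $4$ and $K$.
2. Four colours survive on the hypercube $Q_d$, if $d\ge4$.
3. With $K=3$, all three colours survive on $Q_d$, if $d\ge8$.

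So Conjecture 1 of [2] is false. The threshold $d\ge4$ is sharp, since $Q_d$ has no induced tripod for $d\le3$.

For *fixed* $K$ and rates, Theorems 1 and 3 give a necessary and a sufficient condition for coexistence. They differ only in the hypothesis on $Z$. I do not close this gap.

### Method

The mean dynamics increases the Rayleigh quotient of $B$, but is discontinuous where an urn is empty. The usual results on avoiding unstable equilibria, such as [5], therefore do not apply. We use a Moreau-type envelope of a quadratic form as a Lyapunov function, an idea from nonsmooth optimisation [3], together with an inequality of Łojasiewicz type. Reciprocal supermartingales like those in Lemma 7 appear in [6] for a different competition process. Our use of Lévy's 0–1 law follows [1].

Section 5 removes from $X_t$ all terms that grow faster than the noise. It then shows that a limit other than a truce could be destabilised by a perturbation the size of the noise. Section 6 rules out subexponential growth, and Section 7 proves Theorems 3–5.

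## 2. Preliminaries

For $i=(v,c)$ let $r_i=r_c$ and $\bar x_i=\sum_{c'\ne c}x_{v,c'}$, and let $e_i$ be the coordinate vector. We use the inner product $\langle x,y\rangle=\sum_i r_ix_iy_i$ and its norm $|\cdot|$. The operator $B$ is self-adjoint for this inner product.

For $A\subset I$, let $\Pi_A$ be the projection onto $\mathbb R^A$, and let $B_A$ be the operator $\Pi_AB$ on $\mathbb R^A$. Let $\Sigma$ be the finite set of all eigenvalues of all the $B_A$.

Let $N=N(x)$ be the number of balls. We write $N_t=N(X_t)$, and similarly for other functions of the state. Unless indicated otherwise, constants $C$ depend only on $G$, $K$ and the rates. In statements about $t\to\infty$, the constants in $O(\cdot)$ may be random.

Let $x^j$ be the state after a ball of index $j$ fires, and let $q_j=r_jx_j$. The generator is
$$\mathcal L\varphi(x)=\sum_{j:\,x_j>0}q_j\big(\varphi(x^j)-\varphi(x)\big).$$
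For $i=(v,c)$, an arrival of colour $c$ at $v$ raises $x_i-\bar x_i$ by one, and any other arrival lowers it by at most one. Hence
$$\mathcal L(x_i-\bar x_i)\ge(Bx)_i\ \text{ always};\qquad \mathcal Lx_i=(Bx)_i,\quad \mathcal L\bar x_i=0\ \text{ if }x_i>0.\tag{1}$$
It follows that
$$\mathcal L|x|^2=2\langle x,Bx\rangle+\Gamma(x),\qquad \Gamma(x):=\sum_jq_j|x^j-x|^2\in[N/C,\,CN],\tag{2}$$
and, for integers $p\ge2$,
$$\mathcal Lx_i^p\le px_i^{p-1}(Bx)_i+C_pN(x_i+1)^{p-2}.\tag{3}$$

A firing ball is never removed by its own firing, so $N_t\ge1$. Also $\mathcal LN\le\theta_*N$ for a constant $\theta_*$. So the process does not explode, and almost surely
$$\mu:=\limsup_{t\to\infty}t^{-1}\log N_t\in[0,\theta_*].$$

We use three standard facts; see [4] for the first two.

- **(M1)** A locally square-integrable martingale $\mathcal M$ converges a.s. on $\{\langle\mathcal M\rangle_\infty<\infty\}$, and is a.s. $o(\langle\mathcal M\rangle_t)$ on the complement.
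- **(M2)** If $\varphi\ge0$, then $\varphi(t,X_t)$ is a.s. bounded on the event $\int_0^\infty[(\partial_t+\mathcal L)\varphi(t,X_t)]^+dt<\infty$.
- **(M3)** For an event $\mathcal A$ determined by the process, $\mathbb P(\mathcal A\mid\mathcal F_t)\to\mathbf 1_{\mathcal A}$ a.s. (Lévy's 0–1 law).

## 3. The Lyapunov function

A *pattern* is a pair $P\subset J\subset I$ such that a vertex carrying an index of $P$ carries no other index of $J$. A state $x$ *fits* the pattern if
$$x_i>0\ \text{ for }i\in P,\qquad x_i\le\sqrt{N(x)}\ \text{ for }i\notin J.$$
A *frame* is a pattern together with a subspace $L\subset\mathbb R^P$ such that $B_JL\subset L$. The *trivial frame* is $P=\emptyset$, $J=I$, $L=0$. Every state fits it.

Fix a frame and $\theta\in[0,\theta_*]$. Let $\pi$ be the orthogonal projection onto $\mathbb R^J\cap L^\perp$, and let $\Lambda=2\|B\|+2$. Define
$$\mathcal C=\{y\in\mathbb R^J:\Pi_{J\setminus P}\,y\in\mathcal X\},\qquad H(y)=\langle y,By\rangle-\theta|y|^2,$$
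$$\rho(y,x)=|y-\pi x|^2+2\sum_{i\in J\setminus P}r_iy_i\bar x_i,\qquad F(x)=\max_{y\in\mathcal C}\big\{H(y)-\Lambda\rho(y,x)\big\}.$$
The maximum exists because $\mathcal C$ is closed and $\rho(y,x)\ge|y-\pi x|^2$. For each state $x$ fix a maximiser $y=y(x)$, and write
$$\xi=\pi x,\qquad \rho=\rho(y,x),\qquad D=\rho+|\Pi_{I\setminus J}x|^2.$$
Note that $\xi_i=x_i$ for $i\in J\setminus P$, so $\xi\in\mathcal C$.

The *basic case* is the trivial frame with $\theta=0$. There $\mathcal C=\mathcal X$, $\xi=x$ and $D=\rho$. Moreover $|z-x|^2\le\rho(z,x)\le C|z-x|^2$ for all $z,x\in\mathcal X$.

**Lemma 6.** Let $x$ fit the frame.

**(a)** We have $H(\xi)\le F\le C|\xi|^2$, $|y|\le C|\xi|$ and $D\le CN^2$.

**(b)** With $A=P\cup\operatorname{supp}y$, we have $|(B_A-\theta)y|\le C\sqrt D$. Moreover
$$|F|\le \frac{D}{4\varepsilon_\theta},\quad\text{where }\varepsilon_\theta:=C^{-1}\min\{1,\operatorname{dist}(\theta,\Sigma\setminus\{\theta\})\},\tag{4}$$
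$$|\mathcal L\xi_i^2-2\theta\xi_i^2|\le C(|\xi|\sqrt D+N)\quad\text{for }i\in J.\tag{5}$$

**(c)** There are numbers $\delta_j\le F(x^j)-F(x)$ with $|\delta_j|\le C(\sqrt D+1)$ and
$$\sum_jq_j\delta_j\ge2\theta F+D-CN.\tag{6}$$
In the basic case we also have $F\le\Lambda|x|\sqrt D$ and
$$\sum_jq_j\delta_j\ge(\Lambda^2/2+\Lambda)D+\Lambda\big(F-H(x)-\Gamma\big).\tag{7}$$

*Proof.* (a) Since $\rho(\xi,x)=0$, we have $F\ge H(\xi)$. Thus
$$\Lambda\rho\le H(y)-H(\xi)\le2\|B\|\rho+C|\xi|^2.$$
So $\rho\le C|\xi|^2$, and the claims follow.

(b) For $i\in A$, the coordinate $y_i$ can be varied in both directions within $\mathcal C$. Therefore
$$((B-\theta)y)_i=\Lambda(y_i-\xi_i+\bar x_i),$$
where $\bar x_i=0$ if $i\in P$. Suppose $i\in A\setminus P$ and $\bar x_i=x_k>0$, with $k$ another index at the same vertex. Either $k\notin J$, or $y_k=0$ and $x_k=\xi_k-y_k$. In both cases $\bar x_i\le C\sqrt D$. This proves the first claim.

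Expanding $y$ in eigenvectors of $B_A$ gives
$$|H(y)|\le\frac{|(B_A-\theta)y|^2}{\operatorname{dist}(\theta,\Sigma\setminus\{\theta\})},$$
and (4) follows.

For $i\in P$, $\xi_i$ is a linear function of the coordinates of $x$ in $P$. For $i\in J\setminus P$ it equals $x_i$. So (1) gives $\mathcal L\xi_i^2=2\xi_i(\pi Bx)_i+O(N)$. Invariance of $L$ gives $\pi Bx=B_J\xi+O(\sqrt D)$. If $i\in A$, then $|((B-\theta)\xi)_i|\le C\sqrt D$. If $i\notin A$, then $|\xi_i|\le C\sqrt D$. Either way (5) holds.

(c) First, $y\perp L$. Indeed, if $y=y'+\ell$ with $\ell\in L$ and $y'\perp L$, then $y'\in\mathcal C$. The objective at $y$ equals the objective at $y'$ plus $H(\ell)-\Lambda|\ell|^2$, which forces $\ell=0$.

Let $z\in\mathcal C\cap L^\perp$. At $x$, and at every $x^j$, we have
$$\rho(z,x)=|z|^2+|\pi x|^2-2\langle z,x-\bar x\rangle.$$
Now $\xi$ is supported on $\operatorname{supp}x\supset P$, and $z\ge0$ off $P$. So (1) gives
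$$\mathcal L\rho(z,\cdot)(x)\le2\langle Bx,\xi-z\rangle+\Gamma(x).\tag{8}$$

Put $\delta_j=-\Lambda(\rho(y,x^j)-\rho(y,x))$. Using $y$ as a test point for $F(x^j)$ gives $\delta_j\le F(x^j)-F(x)$. A jump can change $\bar x_i$ only if $x_i=0$, and for such $i\in J\setminus P$ we have $y_i=y_i-\xi_i$. Hence $|\delta_j|\le C(\sqrt D+1)$.

Let $m=\langle y,x-\bar x\rangle$. Optimality of $y$ along its own ray gives $H(y)=\Lambda(|y|^2-m)$, so $F=\Lambda(m-|\xi|^2)$. Since $m\le\langle y,\xi\rangle$, we get $F\le\Lambda|\xi|\sqrt\rho$. We also get $|y|^2-|\xi|^2=\rho+2F/\Lambda$. Therefore
$$\begin{aligned}2\langle B\xi,y-\xi\rangle&=H(y)-H(\xi)+\theta(|y|^2-|\xi|^2)-\langle y-\xi,B(y-\xi)\rangle\\&\ge F-H(\xi)+2\theta F/\Lambda+(\Lambda-\|B\|)\rho.\end{aligned}$$
Finally, $x-\xi-\Pi_{I\setminus J}x\in L$, and $BL$ is orthogonal to $y-\xi\in\mathbb R^J\cap L^\perp$. So (8) yields
$$\sum_jq_j\delta_j\ge2\theta F+(\Lambda^2/2+\Lambda)\rho+\Lambda\big(F-H(\xi)-\Gamma\big)-C|\Pi_{I\setminus J}x|\sqrt\rho.$$
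In the basic case this is (7). In general it implies (6), since $|\Pi_{I\setminus J}x|^2\le CN$. ∎

**Lemma 7.** There is $M_0=M_0(\theta)\ge1$ with the following property. If $x$ fits the frame and $F\ge M_0N$, then $F(x^j)\ge F/2$ for all $j$, and
$$\mathcal L\frac1F\le-\frac{2\theta}F-\frac D{2F^2}.\tag{9}$$
In the basic case, also
$$\mathcal L\frac{|x|}F\le-\frac{|x|D}{2F^2}.\tag{10}$$

*Proof.* By (4), $N\le D/(4\varepsilon_\theta M_0)$. For large $M_0$ we thus have $D\ge1$, $|\delta_j|\le CN\le F/2$ and $\sum_j q_j\delta_j^2\le CND\le CFD/M_0$. Now (9) follows from (6) and
$$\frac1{F+\delta_j}-\frac1F\le-\frac{\delta_j}{F^2}+\frac{2\delta_j^2}{F^3}.$$

In the basic case write $H=H(x)$. By (2) and concavity, $\mathcal L|x|\le(H+\Gamma/2)/|x|$. Expand $|x^j|/(F+\delta_j)$ as a product. The cross terms contribute at most $CN^2/F^2$ to the drift. Hence
$$\frac{F^2}{|x|}\,\mathcal L\frac{|x|}F\le-\sum_jq_j\delta_j+\frac{FH^+}{|x|^2}+\frac{CD}{M_0}+CN.$$
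The test point $(1+s)x$ with $s=H^+/(\Lambda|x|^2)$ shows that $\Lambda(F-H)\ge(H^+)^2/|x|^2$. Therefore
$$\frac{FH^+}{|x|^2}\le\Lambda\sqrt D\,\frac{H^+}{|x|}\le\frac{\Lambda^2D}4+\Lambda(F-H).$$
With (7), this gives (10) for large $M_0$. ∎

**Lemma 8.** Let $\kappa>0$ and $|\kappa-2\theta|\le\varepsilon_\theta$. Let $\mathcal A$ be the event that $X_t$ eventually fits the frame, $N_t=O(e^{\kappa t})$ and $|\xi_t|^2=O(e^{(2\theta+\varepsilon_\theta)t})$. Almost surely on $\mathcal A$,
$$\sup_te^{-\kappa t}F_t<\infty,\qquad \int_0^te^{-\kappa s}D_s\,ds=O\Big(1+\int_0^te^{-\kappa s}N_s\,ds\Big).$$

*Proof.* For an integer $R$, let $\mathcal A_R\subset\mathcal A$ be the event on which, for all $t\ge R$, $X_t$ fits and $N_t\le Re^{\kappa t}$. Suppose $F_s>2M_0Re^{\kappa s}$ at a time $s\ge R$. Let $\tau\ge s$ be the first time at which one of these two conditions fails or $F_t\le M_0Re^{\kappa t}$.

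By (4) and (9), the process $e^{(2\theta+2\varepsilon_\theta)(t-s)}/F_t$ stopped at $\tau$ is a positive supermartingale. On $\mathcal A_R$ it reaches twice its initial value. Indeed, if $\tau<\infty$ it does so at $\tau$. Otherwise it tends to infinity, because $F\le C|\xi|^2$. So $\mathbb P(\mathcal A_R\mid\mathcal F_s)\le1/2$, and (M3) gives the first claim.

Let $Y_t=\int_0^te^{-\kappa s}D_s\,ds$. Let $\mathcal M$ be the compensated sum of the quantities $e^{-\kappa s}\delta_j$ over the jumps, with $\delta_j=0$ at states that do not fit. On $\mathcal A$ we have $\langle\mathcal M\rangle_t=O(Y_t+1)$. By (4) and (6),
$$e^{-\kappa t}F_t\ge\tfrac34Y_t-C\int_0^te^{-\kappa s}N_s\,ds+\mathcal M_t-O(1).$$
By (M1), $\mathcal M_t=o(Y_t)+O(1)$. The second claim follows from the first. ∎

## 4. Perturbations the size of the noise

**Lemma 9.** Let $x$ fit the frame and let $x+b$ be a state. Suppose either that $b\in\mathbb R^P$, or that we are in the basic case with $b=b_ie_i$ and $x_i\ge2|b_i|>0$. Then
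$$F(x+b)\ge F(x)+H(\pi b)-C|b|\sqrt{D(x)}.$$

*Proof.* In the first case, and in the second if $y_i\ge|b_i|$, use the test point $y+\pi b$. Then $\rho(y+\pi b,x+b)=\rho(y,x)$. Since $\pi b$ is supported on $P\cup\operatorname{supp}y$, Lemma 6(b) bounds the cross term in $H(y+\pi b)$.

In the remaining case $x_i-y_i\ge|b_i|$, so $|b|\le\sqrt D$. Hence $\rho(y,x+b)\le\rho(y,x)+C|b|\sqrt D$. Use the test point $y$, and note that $H(b)=0$. ∎

Call $a\in\mathbb Z^I$ *admissible* if either

- $a\ge0$, $a\in\mathbb R^P$ and $H(\pi a)\ge0$; or
- we are in the basic case and $a$ has a single nonzero coordinate.

For $n,R\ge1$, let $\mathcal R(n,R)$ be the set of states $z$ that fit the frame and satisfy
$$N(z)\le Rn,\qquad F(z)\le Rn,\qquad z_i\ge n/R\ \text{ for }i\in\operatorname{supp}a.$$

**Lemma 10.** For each $\gamma>0$ there is $T=T(\gamma)$ with the following property. Let $a$ be admissible, with $\gamma|a|^2\ge8M_0Rn$ and $\sum_i|a_i|\le n/(3R)$. If $x\in\mathcal R=\mathcal R(n,R)$ and $F(x+a)\ge\gamma|a|^2$, then
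$$\mathbb P_x(X\text{ leaves }\mathcal R\text{ by time }T)\ge\tfrac14\exp(-TR|a|^2/n).$$

*Proof.* Let $X'$ be the urn process started from $x+a$. Stop it when $X'-a$ leaves $\mathcal R$, when $F(X')<\gamma|a|^2/4$, or at time $T$, whichever comes first.

Before stopping, $X'$ fits the frame, $F(X')\ge M_0N(X')$, and $F(X'-a)\le F(X')/2$. Lemma 9 with $b=-a$ then gives $F(X')/2\le C|a|\sqrt{D(X')}$. So (9) gives $\mathcal L(1/F)\le-1/(C'|a|^2)$ for a constant $C'$.

Initially $1/F\le1/(\gamma|a|^2)$. By optional stopping, the second way of stopping has probability at most $1/4$, and the expected stopping time is at most $C'/\gamma$. Take $T=4C'/\gamma$. Then $X'-a$ leaves $\mathcal R$ by time $T$ with probability at least $1/2$.

For $z\in\mathcal R$, the states $z$ and $z+a$ have the same support. So, until it leaves the finite set $\mathcal R$, the chain $X'-a$ has the same jumps as $X$, with rates $q'_j=r_j(z_j+a_j)$ in place of $q_j=r_jz_j$.

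Let $\ell$ be the likelihood ratio of the two chains, stopped on exit or at time $T$. Then $\ell^2$ equals the likelihood ratio for the rates $(q_j')^2/q_j$, multiplied by $\exp\int\sum_j(q_j'-q_j)^2/q_j\,dt$. Hence $\mathbb E_x\ell^2\le\exp(TR|a|^2/n)$. The Cauchy–Schwarz inequality completes the proof. ∎

## 5. The limit on the event $\{\mu>0\}$

For a frame, put $\nu=\limsup_{t\to\infty}t^{-1}\log|\xi_t|$, so that $\nu\le\mu$.

**Lemma 11.** Fix a frame. The following hold almost surely on the event that $X_t$ eventually fits it and $\nu>\mu/2$.

**(a)** $\nu\in\Sigma$, and $e^{-\nu t}\xi_t$ converges to some $w\in\mathcal C\setminus\{0\}$.

**(b)** Let $P'=P\cup\operatorname{supp}w$. Call $i\in J$ *free* if its vertex carries no index of $P'$. Then $(Bw)_i=\nu w_i$ for $i\in P'$, and $(Bw)_i\le0$ for free $i$.

**(c)** Let $J'=P'\cup\{i\text{ free}:(Bw)_i=0\}$. Then $X_t$ eventually fits the pattern $(P',J')$.

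*Proof.* All auxiliary parameters below are taken from countable sets, so they may depend on the outcome.

(a) Choose $\theta\le\nu$ in $\Sigma\cup\mathbb Q$ and a rational $\kappa$ with
$$\max(\mu,\,2\theta-\varepsilon_\theta)<\kappa<4\theta-2\nu.$$
If $\nu\in\Sigma$, take $\theta=\nu$. Otherwise take $\theta$ slightly below $\nu$; this works because $\varepsilon_\theta$ is then bounded away from zero for $\theta$ near $\nu$. The inequalities imply $\kappa<2\theta$ and $2\nu<2\theta+\varepsilon_\theta$. So Lemma 8 gives
$$\int_0^\infty e^{-\kappa t}D_t\,dt<\infty.\tag{11}$$

By (5), the drift of $e^{-2\theta t}\xi_{t,i}^2$ is at most $Ce^{-2\theta t}(|\xi_t|\sqrt{D_t}+N_t)$ in absolute value. By (11) and Cauchy–Schwarz, this is integrable against $e^{\alpha t}dt$ for a small rational $\alpha>0$.

The martingale part $\mathcal M$ satisfies $d\langle\mathcal M\rangle_t\le Ce^{-4\theta t}N_t(|\xi_t|+1)^2dt$, and $\mu+2\nu<4\theta$. So for small $\alpha$ the martingale $\int e^{\alpha t}d\mathcal M_t$ converges, by (M1). Integration by parts gives $\mathcal M_\infty-\mathcal M_t=O(e^{-\alpha t})$.

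Thus each $e^{-2\theta t}\xi_{t,i}^2$ converges, with error $O(e^{-\alpha t})$. By the definition of $\nu$, this forces $\theta=\nu$, so $\nu\in\Sigma$. It also shows that the limits are not all zero. The jumps of $e^{-\nu t}\xi_{t,i}$ tend to zero, so its sign stabilises whenever the limit is nonzero. This proves (a).

(b) By (11), there are times $t_k\to\infty$ along which $e^{-2\nu t}D_t\to0$. Along these times $e^{-\nu t}y(X_t)\to w$ and $e^{-2\nu t}F_t\to H(w)$.

Use the test point $e^{\nu t}(w+se_i)$. Here $s$ is small and of either sign if $i\in P'$, and $s>0$ if $i$ is free. The coordinates of $X_t$ outside $J$ are $o(e^{\nu t})$, so in the limit
$$H(w+se_i)-\Lambda r_is^2\le H(w).$$
Letting $s\to0$ proves (b).

(c) Part (a) for the trivial frame gives $N_t\asymp e^{\mu t}$. The coordinates in $P'$ are eventually positive, so the other coordinates at their vertices vanish.

It remains to treat a free $i$ with $(Bw)_i<0$. Since $B_JL\subset\mathbb R^P$,
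$$(BX_t)_i=(B\xi_t)_i+O(\sqrt{N_t})\sim e^{\nu t}(Bw)_i.$$
For large $t$, the right side of (3) is therefore negative once $X_{t,i}$ exceeds a suitable multiple of $e^{(\mu-\nu)t}$. Hence
$$(\mathcal Lx_i^p)^+(X_t)=O\big(e^{\mu t+(p-2)(\mu-\nu)t}\big).$$
Choose a rational $\beta\in(\mu-\nu,\mu/2)$, and then $p$ with $p\beta>\mu+(p-2)(\mu-\nu)$. Applying (M2) to $e^{-p\beta t}x_i^p$ gives $X_{t,i}=O(e^{\beta t})=o(\sqrt{N_t})$. ∎

**Lemma 12.** Fix a frame, a set $S\subset P$ and $\theta>0$. Suppose that $H(\pi a_0)>0$ for some $a_0\ge0$ in $\mathbb R^S$. Then the following event has probability zero: $X_t$ eventually fits the frame, $e^{-2\theta t}X_t$ converges to a vector with support $S$, and $\nu\le\theta$.

*Proof.* By continuity and scaling, we may take $a_0$ to be an integer vector. Let $\gamma=H(\pi a_0)/(2|a_0|^2)$ and $T=T(\gamma)$.

On the event, Lemma 8 with $\kappa=2\theta$ gives $\sup F_t/N_t<\infty$ and $\liminf D_t/N_t<\infty$. So, up to a null set, the event is covered by the events $\mathcal E_R$, $R\in\mathbb N$, on which:

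- $N_s\to\infty$;
- $X_t\in\mathcal R(N_s,R)$ for all $s\ge R$ and $t\in[s,s+T]$;
- $D_s\le RN_s$ for arbitrarily large $s$.

Let $x\in\mathcal R(n,R)$ with $n=N(x)$ and $D(x)\le Rn$. Put $a=\lceil M\sqrt n\rceil a_0$. By (4) and Lemma 9,
$$F(x+a)\ge2\gamma|a|^2-\frac{Rn}{4\varepsilon_\theta}-C|a|\sqrt{Rn}.$$
If $M$ is a large enough constant, independent of $n$, then Lemma 10 applies for all large $n$.

Hence there is $\eta>0$ such that, on $\mathcal E_R$, we have $\mathbb P(\mathcal E_R\mid\mathcal F_s)\le1-\eta$ for arbitrarily large $s$. By (M3), $\mathbb P(\mathcal E_R)=0$. ∎

**Proposition 13.** Almost surely on $\{\mu>0\}$, $e^{-\mu t}X_t$ converges to a truce of rate $\mu$.

*Proof.* Lemma 11 for the trivial frame gives $\mu\in\Sigma$ and $e^{-\mu t}X_t\to W\ne0$, with (T1). Let $(S,J_1)$ be the pattern from part (c) of that lemma. Then $S=\operatorname{supp}W$ and $B_{J_1}W=\mu W$.

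Among the patterns with $S\subset P\subset J\subset J_1$ that $X_t$ eventually fits, choose one with $|J\setminus P|$ minimal. Let
$$L_*=\{w\in\mathbb R^S:B_{J_1}w=\mu w\}.$$
Let $L_<$ be the span of the eigenvectors of $B_J$ that lie in $\mathbb R^P$ and have eigenvalue less than $\mu$. Then $L=L_*\oplus L_<$ defines a frame. Only finitely many frames arise in this way, so Lemmas 11 and 12 apply to all of them simultaneously.

We claim that $\nu\le\mu/2$ for this frame. Otherwise Lemma 11 gives a nonzero limit $w\perp L$, and minimality gives $(P',J')=(P,J)$. So $w\in\mathbb R^P$ and $B_Jw=\nu w$. Since $W\in L$, we have $\xi_t=o(e^{\mu t})$, so $\nu<\mu$. But then $w\in L_<$, a contradiction.

Now take $\theta=\mu/2$. By Lemma 12, $H(\pi a)\le0$ for every $a\ge0$ in $\mathbb R^S$.

Fix a colour $c$, and let $a$ be the part of $W$ in colour $c$. The entries of $B$ between different colours are nonpositive, so (T1) gives
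$$\langle a,(B-\mu)a\rangle=-\langle a,B(W-a)\rangle\ge0.$$
Decompose $a=a_*+a_<+\pi a$ along the three orthogonal $B_J$-invariant subspaces $L_*$, $L_<$ and $\mathbb R^J\cap L^\perp$. Then
$$0\le\langle a_<,(B-\mu)a_<\rangle+H(\pi a)-\tfrac\mu2|\pi a|^2.$$
This forces $a_<=\pi a=0$. Hence $a\in L_*$, that is, $B_{J_1}a=\mu a$.

Let $v$ be a vertex that carries an index $i\in J_1$ and does not have colour $c$ in $W$. Then
$$0=\mu a_i=(Ba)_i=\pm f_{v,c}(W),$$
so $v$ has no neighbour of colour $c$. This holds for every $c$. For occupied $v$ it gives (T2).

It also shows that an empty vertex $v$ with an occupied neighbour carries no index of $J_1$. By Lemma 11(b) and the definition of $J_1$, this means that $(BW)_{v,c}<0$ for all $c$, which is (T3). ∎

## 6. Growth is exponential

Together with Proposition 13, the following proves Theorem 1.

**Proposition 14.** Almost surely $\mu>0$.

*Proof.* We work in the basic case throughout. Let $h(x)=\mathbb P_x(\mu>0)$. By (M3), $h(X_t)\to0$ a.s. on $\{\mu=0\}$.

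**Step 1: there is $M_1$ such that $F(x)\ge M_1|x|$ implies $h(x)\ge1/2$.**

Choose $M_1$ with $M_1|x|/2\ge M_0N(x)$ for all $x$. By (4) and (10), the process $e^{2\varepsilon_0t}|X_t|/F_t$, stopped when $F_t<M_1|X_t|/2$, is a positive supermartingale. With probability at least $1/2$ it never doubles. In that case it is never stopped, and $F_t\le C|X_t|^2$ gives $\mu\ge2\varepsilon_0$.

**Step 2: $h(x)>0$ for every state $x$.**

Take an occupied vertex $v$ and a neighbour $u$. With positive probability the first $2m$ firings are $m$ at $v$ followed by $m$ at $u$. For large $m$, the resulting state $z$ is within $O(1)$ of a one-colour state that has $O(m)$ balls, at least $m$ of them at each of $u$ and $v$. So $F(z)\ge H(z)\ge m^2/C\ge M_1|z|$ for large $m$, and Step 1 applies.

It follows that, a.s. on $\{\mu=0\}$, we have $N_t\to\infty$ and eventually $F_t\le M_1|X_t|$.

**Step 3: exposed states.**

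Call $x$ *$R$-exposed* if $D\le RN$ and there are indices $i,k$ at adjacent vertices with
$$x_i\ge N/R,\qquad x_k>0,\qquad (Bx)_k\ge-R\sqrt N.$$
We claim that $h$ is bounded away from zero on $R$-exposed states. By Step 2, we may assume that $n=N(x)$ is large.

Let $m=\lceil M\sqrt n\rceil$, with $M$ a constant chosen below. Put $a=me_i$ if $i$ and $k$ have the same colour, and $a=-me_i$ otherwise. Then $\langle Ba,e_k\rangle=r_ir_km$.

Obtain $y'$ from $y=y(x)$ by setting to zero all coordinates other than $k$ at the vertex of $k$. Then $|y'-y|\le\sqrt D$, and $y'-y$ is supported on $\operatorname{supp}y$. Also $y_i>m$ for large $n$. Lemma 6(b) gives
$$H(y')\ge-C_Rn,\qquad|(By')_i|\le C_R\sqrt n,\qquad(By')_k\ge-C_R\sqrt n.$$
For $0<s\le1$, the test point $y'+a+sme_k$ lies in $\mathcal X$ and shows that
$$F(x+a)\ge(2r_ir_ks-Cs^2)m^2-C_R(m\sqrt n+n).$$
Fix $s$ small. Then there is $\gamma>0$, depending only on the model, such that $F(x+a)\ge\gamma|a|^2$ whenever $M$ is large enough in terms of $R$.

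Choose $R'$ large in terms of $R$, and then $M$ large. By Lemma 10, the process leaves $\mathcal R(n,R')$ by time $T=T(\gamma)$ with probability at least some $\eta>0$ independent of $n$.

On the other hand, the process barely moves during this time. For every state $z$, maximality of $y=y(x)$ gives $H(z)-H(y)\le\Lambda\rho(z,x)$. So (8) gives
$$\mathcal L\rho(y,\cdot)(z)\le H(z)-H(y)+H(z-y)+\Gamma(z)\le C\big(\rho(y,z)+C_Rn\big).$$
Thus $e^{-Ct}(\rho(y,X_t)+C_Rn)$ is a supermartingale. Hence $\sup_{t\le T}|X_t-x|\le n^{2/3}$ with probability $1-o(1)$ as $n\to\infty$.

If $R'$ is large, a state $z$ within $n^{2/3}$ of $x$ can lie outside $\mathcal R(n,R')$ only if $F(z)>R'n\ge M_1|z|$. By Step 1, $h(x)\ge(\eta-o(1))/2$. This proves the claim.

So, a.s. on $\{\mu=0\}$, for each $R$ the state $X_t$ is eventually not $R$-exposed.

**Step 4: a correction term.**

For $0<\epsilon<1$ let $\sigma=\epsilon\sqrt N$, let $\psi(s)=1-e^{-s^2}$, and put
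$$\Psi(x)=\sum_ir_i\sigma^2\psi(x_i/\sigma)\in[0,CN].$$
We claim that there is $R=R(\epsilon)$ such that, if $N$ is large and $x$ is not $R$-exposed,
$$\mathcal L\Psi\ge\Gamma-(F-H)-D-C\epsilon^2N.\tag{12}$$
Here $H=H(x)$, and $C$ does not depend on $\epsilon$.

The derivative of $\sigma^2\psi(x_i/\sigma)$ with respect to $N$ is $O(\epsilon^2)$. So treating $\sigma$ as fixed during a jump changes the drift by $O(\epsilon^2N)$.

Now apply Taylor's formula. By (1), the first-order terms sum to $2\langle b,Bx\rangle$, where
$$b_i=x_ie^{-x_i^2/\sigma^2}\le\min(x_i,\sigma).$$
The second-order terms would sum to $\Gamma$ if $\psi''$ were identically $2$. In fact $\psi''$ is bounded and $\psi''(s)\ge2-6s^2$.

Call an index $k$ *costly* if $x_k>\epsilon\sigma$ and the total inflow to its vertex exceeds $\epsilon^2N$. For large $N$, an index that is not costly loses at most $C\epsilon^2N$ relative to its contribution to $\Gamma$. So, with $C_1$ independent of $\epsilon$,
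$$\mathcal L\Psi\ge2\langle b,Bx\rangle+\Gamma-C\epsilon^2N-C_1N\,\mathbf 1\{\text{some index is costly}\}.\tag{13}$$
If $0\le b'\le x$ and all $b'_i\le2\sigma$, the test point $x-b'$ gives
$$2\langle b',Bx\rangle\ge-(F-H)-C\epsilon^2N.\tag{14}$$
If no index is costly, or if $D\ge C_1N$, then (12) follows by taking $b'=b$.

Otherwise let $k$ be costly. A neighbouring urn holds at least $\epsilon^2N/C$ balls. Since $x$ is not $R$-exposed, we must have $(Bx)_k<-R\sqrt N$, provided $R$ is large. Put $\epsilon'=\epsilon(1-e^{-\epsilon^2})$, so that $x_k-b_k\ge\epsilon'\sigma$. Then (14) applies to $b'=b+\epsilon'\sigma e_k$, and
$$2\langle b,Bx\rangle\ge2\langle b',Bx\rangle+2r_k\epsilon'\epsilon RN.$$
For large $R$ the last term exceeds $C_1N$. So (13) again gives (12).

**Step 5: conclusion.**

By (7), $\Lambda^{-1}\mathcal LF\ge2D+(F-H)-\Gamma$. Wherever (12) holds, we therefore have
$$\mathcal L(\Psi+F/\Lambda)\ge D-C\epsilon^2N.$$
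By (2), (12) and (4), we also have
$$\mathcal L(|x|^2-2\Psi)\le2F+2D-\Gamma+C\epsilon^2N\le C_2D-\Gamma+C\epsilon^2N,$$
with $C_2$ independent of $\epsilon$. Put
$$\Phi=|x|^2-2\Psi-C_2(\Psi+F/\Lambda).$$
Then $\mathcal L\Phi\le-\Gamma+C\epsilon^2N\le0$, once $\epsilon$ is fixed small enough.

Almost surely on $\{\mu=0\}$, this inequality holds at $X_t$ for all large $t$, and
$$\Phi(X_t)\ge|X_t|^2-CN_t\to\infty.$$
A jump increases $F$ by at most $CN$, as one sees by using $y(x^j)$ as a test point for $F(x)$. So, for large $t$, $\Phi$ is positive at $X_t$ and at all its successors. Hence $\mathcal L\Phi^+(X_t)\le0$ eventually.

By (M2), $\Phi^+(X_t)$ is then bounded, which contradicts $\Phi(X_t)\to\infty$. So $\mathbb P(\mu=0)=0$. ∎

## 7. Coexistence

### Proof of Theorem 3

In this proof $\mu$ is the rate of $w$, and constants may depend on everything except $n$ and $t$.

Call the vertices in (T3) *buffers*. Delete them from $G$, and let $V_1,\dots,V_m$ be the remaining components with at least two vertices. Each $V_k$ is either occupied by one colour in $w$, or contained in $Z$. In the second case assign it a slowest colour. Let $P_k$ be the set of indices at $V_k$ in its colour.

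Let $\mu_k$ be the largest eigenvalue of $B_{P_k}$, with positive eigenvector $z_k$. If $V_k$ is occupied, take $z_k=\Pi_{P_k}w$; then $\mu_k=\mu$ by the Perron–Frobenius theorem. Otherwise $0<\mu_k<\mu$ by hypothesis, and we take $|z_k|=\epsilon$ with $\epsilon$ small.

Fix $\beta$ with $0<2\beta<\min_k\mu_k$, and an integer $p\ge3$ with $p\beta>\mu$. Start from $\lfloor n\sum_kz_k\rfloor$ and put
$$Y_k(t)=e^{-\mu_kt}\Pi_{P_k}X_t-nz_k.$$
Choose $\eta\in(0,\epsilon)$ so small that $|Y_k|\le\eta n$ forces all coordinates in $P_k$ to be positive. Let $\tau$ be the first time at which one of the following occurs:

1. a buffer holds more than $n^{1/2}e^{\beta t}$ balls;
2. a one-vertex component holds more than $n^{3/4}e^{2\beta t}$ balls;
3. $|Y_k(t)|>\eta n$ for some $k$.

If $\epsilon$ is small and $n$ is large, then $X_t/(ne^{\mu t})$ is close to $w$ before $\tau$. So $N_t\le Cne^{\mu t}$, and (T3) gives $(BX_t)_i\le-ne^{\mu t}/C$ for every index $i$ at a buffer. We bound the probability of each way of stopping.

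*Case 1.* By (3), $\mathcal Lx_i^p\le Cne^{\mu t}$ before $\tau$ for every index $i$ at a buffer. So $e^{-p\beta t}X_{t,i}^p$, stopped at $\tau$, has mean at most $Cn$. This case has probability $O(n^{1-p/2})$.

*Case 2.* A one-vertex component is adjacent only to buffers, so it receives balls at rate at most $Cn^{1/2}e^{\beta t}$. Its number of balls times $e^{-2\beta t}$, stopped at $\tau$, has mean at most $Cn^{1/2}$. This case has probability $O(n^{-1/4})$.

*Case 3.* The outside neighbours of $V_k$ are buffers, and $B_{P_k}-\mu_k$ is negative semidefinite. So before $\tau$,
$$(\partial_t+\mathcal L)|Y_k|^2\le C|Y_k|n^{1/2}e^{(\beta-\mu_k)t}+Cne^{-\mu_kt}\le Cn^{3/2}e^{(\beta-\mu_k)t}.$$
This case has probability $O(n^{-1/2})$.

Hence $\mathbb P(\tau=\infty)\to1$ as $n\to\infty$. On this event every colour of $w$ survives. ∎

### Proof of Theorem 4

Suppose several colours survive with positive probability. By Theorem 1 there is a proper truce $w$. Its occupied set is balanced, with weights $\phi(v)=r_cw_{v,c}$, where $c$ is the colour of $v$.

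Conversely, let $U$ be balanced. Give each component $G_c$ of $G[U]$ its own colour $c$, with rate $r_c=1/\lambda(G_c)$. Put $w_{v,c}=\phi(v)/r_c$ for $v\in G_c$. This is a proper truce of rate $1$. Add one more colour with rate less than $1/\lambda(G)$. Then Theorem 3 gives coexistence.

A caterpillar has no induced tripod, so Corollary 2 applies to it. Any other tree has a vertex $u$ with at least three neighbours that are not leaves. Let $U$ be the union of the components of $G-u$ with at least two vertices. Scale each Perron vector to equal $1$ at the neighbour of $u$. Then $U$ is balanced. ∎

### Proof of Theorem 5

Take all rates equal to $1$. By Theorem 3, it suffices to find truces with $Z=\emptyset$.

Suppose $w$ is such a truce on $G$, and $\phi$ is a Perron vector of a connected graph $G'$. Then $w_{v,c}\,\phi(v')$ defines such a truce on the Cartesian product $G\,\square\,G'$, of rate $\mu+\lambda(G')$. So we need only treat the smallest dimension in each part.

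1. On $(\mathbb Z/n\mathbb Z)^2$, occupy $(s,t)$ exactly when $\lfloor s/2\rfloor+t$ is even, with mass $1$ and colour $t\bmod K$. For $K=3$ the pattern is:

   ```
   1 1 . . 1 1 . .
   . . 2 2 . . 2 2
   3 3 . . 3 3 . .
   . . 1 1 . . 1 1
   2 2 . . 2 2 . .
   . . 3 3 . . 3 3
   ```

   Every occupied vertex has exactly one occupied neighbour, of its own colour. Every empty vertex $(s,t)$ has exactly three occupied neighbours, of the distinct colours $t-1,t,t+1$. So this is a truce of rate $1$.

2. We have $Q_4\cong(\mathbb Z/4\mathbb Z)^2$, so the same construction applies with $n=K=4$.

3. Index the coordinates of $Q_7$ by the nonzero vectors $k\in\mathbb F_2^3$, and let $s(x)=\sum_kx_kk$. Colour $\mathbb F_2^3$ with three colours, in classes of sizes $3,3,2$. On $Q_8=Q_7\times\{0,1\}$, occupy $(x,0)$ and $(x,1)$ exactly when $x$ has even weight, with mass $1$ and the colour of $s(x)$.

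   Every occupied vertex has exactly one occupied neighbour, of its own colour. Every empty vertex has seven occupied neighbours with distinct values of $s$, so at most three of them share a colour. This is again a truce of rate $1$. ∎
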